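\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tN}{\widetilde N}
\newcommand{\one}{\mathbf{1}}

\title{\bf Rough Volatility from a Single Critical Hawkes Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rough square-root diffusions are known to arise from sequences of Hawkes processes whose parameters are tuned to the time horizon. We prove that such diffusions also arise from one fixed, time-homogeneous process. For critical nonlinear Hawkes processes with kernel tail index $\alpha\in(1/2,1)$ and link function $x+g(x)$, the long-run behavior is decided by $\nu=\lim_{x\to\infty}x^{(1-\alpha)/(2\alpha-1)}g(x)$. If $\nu=\infty$ and the link is monotone and $1$-Lipschitz, as in the linear case, a functional law of large numbers holds. If $\nu<\infty$, the rescaled intensity converges to a self-similar rough diffusion with H\"older index $\alpha-1/2$, whose law depends only on $\alpha$ and $\nu$. Standard links such as the softplus have $\nu=0$, and yet the limit is non-trivial: it is a driftless rough square-root diffusion reflected at the origin, and its zero set has Hausdorff dimension $\alpha$. The limiting equation does not determine this process. We identify it by a multi-scale coupling, which shows that events added at times of low activity are eventually forgotten.

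\bigskip
\noindent{\it MSC 2020 subject classifications:} Primary 60F17, 60G55; secondary 60G18, 60H20.

\smallskip
\noindent{\it Keywords and phrases:} Nonlinear Hawkes process, criticality, rough volatility, scaling limit, universality.
\end{abstract}

\section{Introduction}

A nonlinear Hawkes process is a point process $N$ on $\R_+$ whose intensity is a function of its own past,
\begin{equation}\label{eq:hawkes}
\Lambda(t)=f(X(t)),\qquad X(t)=\int_{(0,t)}\phi(t-s)N(ds).
\end{equation}
We call $\phi$ the \emph{kernel} and $f$ the \emph{link}. The choice $f(x)=\mu+x$ gives the linear process of Hawkes \cite{Haw}. This paper is about the \emph{critical} case
\[
\|\phi\|_{L^1}=1,\qquad f(x)=x+g(x),
\]
where the \emph{excess} $g$ is bounded, continuous and non-negative. Every event then has one child on average, and immigrants arrive at the state-dependent rate $g(X(t))$. We assume that the tail $\Phi(t):=\int_t^\infty\phi(s)ds$ decays like $t^{-\alpha}$ with $\alpha\in(1/2,1)$, which is the range associated with rough volatility.

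\subsection{Literature review}

Subcritical Hawkes processes have Brownian fluctuations. This was proved by Bacry et al.\ \cite{BDHM} for linear processes. For nonlinear ones, Br\'emaud and Massouli\'e \cite{BM96} established stability under the condition ${\rm Lip}(f)\|\phi\|_{L^1}<1$, and limit theorems in that regime can be found in \cite{Zhu13,Mas,WZ}. Financial data, on the other hand, point to power-law kernels with mass close to one \cite{HBB}.

Jaisson and Rosenbaum \cite{JR15,JR16} addressed this by considering sequences of linear processes. For $\alpha\in(1/2,1)$, the process observed on $[0,n]$ is given kernel mass $1-cn^{-\alpha}$ and immigration rate $c'n^{\alpha-1}$, and the limit is an integrated rough Cox--Ingersoll--Ross (CIR) process. This is the microstructural foundation of the rough Heston model \cite{EFR}. Horst, Xu and Zhang \cite{HXZ} obtained convergence of the intensity itself; see \cite{GPR} for a recent variant. In all of these results the microscopic model changes with the horizon.

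Horst and Xu \cite{HX} asked what happens to one fixed critical linear process. If $\phi$ has a finite first moment, they obtain a CIR process without mean-reversion. If $\Phi$ is regularly varying with index $-\alpha>-1$, they obtain a functional law of large numbers (FLLN) with growth $t^{1+\alpha}$ and Gaussian fluctuations. They remark that a rough diffusion appears to be out of reach by rescaling a single critical process. Talarczyk \cite{Tal1,Tal2} continued this study for linear processes with heavy-tailed marks.

Much less is known about critical nonlinear processes. The existence of stationary versions is discussed in \cite[Section~5.3]{ZhuT}, following the linear result of \cite{BM01}. Markovian models with an asymptotically critical drift go back to Lamperti \cite{Lam}, and a Markovian count model with softplus link and a unit root is analyzed in \cite{LZ}. We are not aware of a scaling limit for a fixed critical nonlinear Hawkes process with a heavy-tailed kernel.

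The rough CIR process is unique in law \cite{ALP}, but pathwise uniqueness fails \cite{Hub,Neu}. Its marginals have an atom at zero, whatever the size of the constant drift \cite{BJ,FGW}. This tendency to stay at zero is what produces our limit.

\subsection{Our contribution}

We address three questions.
\begin{enumerate}
\item[(Q1)] \emph{Can a single time-homogeneous Hawkes process have a rough diffusion as its scaling limit?}
\item[(Q2)] \emph{For which links does the law of large numbers of the linear theory survive?}
\item[(Q3)] \emph{Which features of the link and the kernel are visible in the limit?}
\end{enumerate}
The answers are expressed through
\begin{equation}\label{eq:param}
H:=\alpha-\frac12,\qquad \gamma:=\frac{1-\alpha}{2\alpha-1},\qquad \nu:=\lim_{x\to\infty}x^\gamma g(x)\in[0,\infty].
\end{equation}
Note that $2H\gamma=1-\alpha$.

\subsubsection{The phase transition}

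Heuristically, branching noise sustains an intensity of order $n^{2H}$ over a time $n$. At that level immigration contributes $n^\alpha g(n^{2H})\approx\nu n^{2H}$. If $\nu=\infty$, immigration dominates and we prove an FLLN. This case contains all linear processes, which explains the observation in \cite{HX}. If $\nu<\infty$, we prove that
\[
\frac{\Lambda(nt)}{n^{2H}}\to V(t)\qquad\text{and}\qquad \frac{N(nt)}{n^{2\alpha}}\to\int_0^tV(s)ds,
\]
where $V$ is self-similar and satisfies
\begin{equation}\label{eq:limit}
V(t)=\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\Big(A(ds)+\sqrt{V(s)}\,dB(s)\Big),\qquad \one_{\{V(s)>0\}}A(ds)=\nu V(s)^{-\gamma}ds.
\end{equation}
Here $B$ is a Brownian motion and $A$ is continuous and non-decreasing. The law of $V$ depends on $(\phi,f)$ only through $(\alpha,\nu)$. Formally setting $\alpha=1$ gives $\gamma=0$ and the CIR limit of \cite{HX}, so $V$ is a rough counterpart of the squared Bessel process.

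\subsubsection{The reflected limit}

The links $\log(1+e^x)$ and $\max(x,\mu)$ have $\nu=0$. One might expect the limit to vanish in this case, but it does not. The descendants of an immigrant keep the intensity away from zero at lag $t$ with probability of order $t^{-\alpha}$. Hence about $n^\alpha$ immigrants are needed to keep it away from zero during $[0,n]$, and the link supplies immigrants until this is achieved. The average immigration rate $n^{\alpha-1}$, which is imposed in \cite{JR16}, is thus generated by the process itself. In the limit all immigration takes place on the zero set of $V$, which has dimension $\alpha$.

\subsubsection{Identification of the limit}

The main difficulty is to show that all limit points have the same law. The model is not affine, and for $\nu=0$ equation \eqref{eq:limit} is also solved by $V\equiv0$. We therefore work with the point process and show that the shape of $g$ near the origin is irrelevant.

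Changing $g$ near the origin adds $O(n^\alpha)$ immigrants. In a linear process each of them would have about $n^\alpha$ descendants on average, which would change $N(n)$ at leading order. In our model these descendants also suppress later immigration. We prove that this cancels a fixed fraction of their expected effect on every time scale on which the past is not too active. An exponential inequality shows that a time of low intensity has many such scales. As a result, $g$ can be replaced by a function that becomes a Lipschitz drift in the limit, and for such a drift uniqueness in law is available.

We use the Poisson embedding of \cite{BM96} and the Volterra--Riccati equation for Laplace functionals from \cite{ALP,HX}. Studying a Hawkes process through the effect of one added point is also the basis of \cite{HHKR}, and approximating a reflection by a steep drift is the classical penalization method.

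\medskip
Section~\ref{sec:main} states the results. Section~\ref{sec:elem} contains moment bounds and the proof of the FLLN. Section~\ref{sec:lap} derives two estimates from Laplace functionals, and Section~\ref{sec:forget} uses them to compare different links. The scaling limit is established in Section~\ref{sec:limit}. The results we quote are collected in Appendix~\ref{app}.

\medskip
\noindent{\bf Notation.} We write $h_1*h_2(t)=\int_0^th_1(t-s)h_2(s)ds$, $\I_h(t)=\int_0^th(s)ds$ and $h^*(t)=\sup_{s\le t}|h(s)|$. The norm of $L^p(\Pb)$ is $\|\cdot\|_p$. We set $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $\bar K(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $K*\bar K=1$. The scaling parameter $n$ is real. Positive constants $c,C$ may change between occurrences, and $h_1\asymp h_2$ means $ch_2\le h_1\le Ch_2$.

\section{Preliminaries and main results}\label{sec:main}

The following condition is in force throughout.

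\begin{condition}\label{cond}
The kernel $\phi$ is a bounded, non-increasing, right-continuous probability density on $\R_+$, and $\Phi(t)\sim t^{-\alpha}/\Gamma(1-\alpha)$ as $t\to\infty$, for some $\alpha\in(1/2,1)$.
\end{condition}

The constant $1/\Gamma(1-\alpha)$ only fixes the unit of time. By the monotone density theorem, $\phi(t)\asymp(1+t)^{-1-\alpha}$.

\subsection{Nonlinear Hawkes processes with an input}

Let $\Pi$ be a Poisson random measure on $(0,\infty)^2$ with Lebesgue intensity, relative to a filtration $(\F_t)$ satisfying the usual conditions. An \emph{input} is a bounded measurable function $G:\R_+\to\R_+$. The process $N=N^G$ with input $G$ is defined by
\[
N(dt)=\Pi\big(dt\times(0,\Lambda(t)]\big),\qquad \Lambda=f(X),\qquad X(t)=G(t)+\int_{(0,t)}\phi(t-s)N(ds).
\]
Since $\Lambda(t)\le C(1+N(t-))$, it can be constructed event by event, and $N(t)$ has moments of all orders. When no input is mentioned, $G=0$. We set
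\[
\tN:=N-\I_\Lambda,\qquad L(t):=\int_0^tg(X(s))ds,\qquad G_r(t):=G(r+t)+\int_{(0,r)}\phi(r+t-s)N(ds).
\]
Thus $\tN$ is a martingale, $L$ is the cumulative immigration rate, and $G_r$ is the input that the past hands to the future at time $r$. Two properties follow from the construction.

\begin{itemize}
\item \emph{Comparison.} Let $N$ and $N'$ be driven by the same $\Pi$, with $G\le G'$ and $f\le f'$. If one of $f,f'$ is non-decreasing, then $N\le N'$ as measures, and $X\le X'$.
\item \emph{Restart.} After a finite stopping time $r$, the process evolves with input $G_r+N(\{r\})\phi$ and is driven by a Poisson measure that is independent of $\F_r$.
\end{itemize}

Primes will always label a second process, and never a derivative. We call $g$ \emph{regular} if it is non-increasing and $1$-Lipschitz, or equivalently if $f$ is non-decreasing and $1$-Lipschitz. For $\kappa\ge1$, let $\G_\kappa$ be the set of regular $g$ with $g(x)\le\kappa x^{-\gamma}$ for all $x>0$. Every $g\in\G_\kappa$ satisfies $g(0)\le1+\kappa$.

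\subsection{Asymptotic results for resolvents}

Let $R$ be the solution of $R=\phi+\phi*R$, extended by zero to $(-\infty,0)$.

\begin{proposition}\label{prop:R}
We have $R(t)\sim K(t)$ as $t\to\infty$, and $R(t)\asymp(1+t)^{\alpha-1}$ on $\R_+$. Moreover,
\begin{equation}\label{eq:Rinc}
\int_\R|R(s+h)-R(s)|^2ds\le Ch^{2H},\qquad h>0.
\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec:elem}. For $G=0$ we have $X=\phi*X+\phi*g(X)+\phi*d\tN$. Solving this linear equation for $X$ gives
\begin{equation}\label{eq:rep}
X=R*g(X)+Z,\qquad Z(t):=\int_{(0,t)}R(t-s)\tN(ds).
\end{equation}

\subsection{Main results}

We assume that the limit $\nu$ in \eqref{eq:param} exists.

\subsubsection{Strong immigration: $\nu=\infty$}

For regular $g$, let $\chi$ be the unique locally bounded solution of the deterministic equation $\chi=\phi*f(\chi)$.

\begin{theorem}\label{thm:lln}
If $g$ is regular and $\nu=\infty$, then $\chi(n)/n^{2H}\to\infty$ as $n\to\infty$, and for every $T>0$,
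\[
\sup_{t\le T}\frac{|\Lambda(nt)-\chi(nt)|}{\chi(n)}\to0\qquad\text{and}\qquad \sup_{t\le T}\frac{|N(nt)-\I_\chi(nt)|}{\I_\chi(n)}\to0\qquad\text{in }L^2(\Pb).
\]
\end{theorem}

\subsubsection{Weak immigration: $\nu<\infty$}

We describe the limit by penalization. Let $h\ge0$ be convex and non-increasing on $(0,\infty)$, and let $\rho>0$. Let $h_\rho$ be equal to $h$ on $[\rho^{2H},\infty)$, and equal on $[0,\rho^{2H}]$ to the right tangent of $h$ at $\rho^{2H}$. Define
\begin{equation}\label{eq:pen}
h^{[\rho]}(x):=\max\big\{h_\rho(x),\ \rho^{\alpha-1}(1-x\rho^{-2H})^+\big\}.
\end{equation}
For $\delta>0$, let $b_\delta:=h^{[\delta]}$ with $h(x)=\nu x^{-\gamma}$. This function is bounded and Lipschitz. We show in Lemma~\ref{lem:pen} that the equation
\begin{equation}\label{eq:Vdelta}
V^\delta(t)=\int_0^tK(t-s)\Big(b_\delta(V^\delta(s))ds+\sqrt{V^\delta(s)}\,dB(s)\Big)
\end{equation}
has a continuous non-negative weak solution, which is unique in law.

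The next theorem is our main result. It requires neither monotonicity nor Lipschitz continuity of the link. In its statement $\Lambda$ is replaced by its right-continuous version.

\begin{theorem}\label{thm:main}
Let $\nu<\infty$ and $g(0)>0$. If $\nu>0$, assume also that $g$ has no zeros. Then, as $n\to\infty$,
\[
\Big(\frac{\Lambda(n\,\cdot)}{n^{2H}},\ \frac{N(n\,\cdot)}{n^{2\alpha}},\ \frac{\tN(n\,\cdot)}{n^{\alpha}}\Big)\to(V,\I_V,M)\qquad\text{weakly in }\mathbf D(\R_+;\R^3).
\]
The limit is continuous, and its law depends only on $\alpha$ and $\nu$. The process $V$ is the weak limit of $V^\delta$ in $\mathbf C(\R_+;\R_+)$ as $\delta\to0$.
\end{theorem}

\begin{theorem}\label{thm:prop}
The limit in Theorem~\ref{thm:main} has the following properties.
\begin{enumerate}
\item[(1)] For every $a>0$, the processes $V(a\,\cdot)$ and $a^{2H}V$ have the same law. For every $t>0$, the variable $V(t)$ is a.s.\ strictly positive and has moments of all orders.
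\item[(2)] On an extension of the probability space, $M=\int_0^\cdot\sqrt{V}dB$ for a Brownian motion $B$, and \eqref{eq:limit} holds with an adapted, continuous, non-decreasing process $A$.
\item[(3)] Almost surely, $V$ is locally H\"older continuous of every order below $H$, and there is no interval on which it is H\"older continuous of an order above $H$.
\item[(4)] For every $T>0$, the set $\{t\le T:V(t)=0\}$ a.s.\ has Hausdorff dimension at most $\alpha$. If $\nu=0$, then $A(T)>0$ and the dimension equals $\alpha$, almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
Let a price $P$ move by an independent symmetric $\pm1$ step at each event of $N$. By Donsker's theorem and Theorem~\ref{thm:main}, $n^{-\alpha}P(n\,\cdot)$ converges to $\beta(\I_V)$, where $\beta$ is a Brownian motion independent of $V$. This is a rough volatility model with spot variance $V$. Unlike the rough Heston variance, $V(t)$ has no atom at zero.
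\end{remark}

\subsection{Examples}

Condition~\ref{cond} holds for $\phi(t)=\alpha a^\alpha(a+t)^{-1-\alpha}$ with $a^\alpha=1/\Gamma(1-\alpha)$.

\medskip
\noindent{\bf Linear link.} For $f(x)=\mu+x$ with $\mu>0$, we have $\nu=\infty$ and $\chi=\mu\I_R$. Theorem~\ref{thm:lln} recovers the FLLN of \cite{HX} for our kernels, with $N(n)$ of order $n^{1+\alpha}$.

\medskip
\noindent{\bf Softplus and floor.} The links $\mu\log(1+e^{x/\mu})$ and $\max(x,\mu)$ have $\nu=0$ for every $\mu>0$. All of them lead to the same reflected limit, with $N(n)$ of order $n^{2\alpha}$. Even the constant in $\E[N(n)]\sim Cn^{2\alpha}$ is independent of $\mu$.

\medskip
\noindent{\bf Hyperbolic link.} For $f(x)=\sqrt{\mu^2+x^2}$ we have $g(x)\sim\mu^2/(2x)$. The FLLN holds if $\alpha<2/3$. The limit is rough with $\nu=\mu^2/2$ if $\alpha=2/3$, and it is the reflected process if $\alpha>2/3$.

\section{Elementary properties and the law of large numbers}\label{sec:elem}

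\begin{proof}[Proof of Proposition~\ref{prop:R}]
The relation $R\sim K$ is Proposition~\ref{A:renewal} with $z=\phi$. Since $R$ is locally bounded and $R\ge\phi>0$, the two-sided bound follows.

Let $\varepsilon>0$, $\omega\ne0$ and $\psi:=\int_0^\infty e^{-(\varepsilon+{\rm i}\omega)t}\phi(t)dt$. Monotonicity of $\phi$ gives $|\psi|\le\min(1,2\phi(0)/|\omega|)$. Moreover,
\[
{\rm Re}(1-\psi)\ge\int_{\{t>0:\cos\omega t\le0\}}\phi(t)dt\ge c\min(|\omega|^\alpha,1).
\]
The Fourier transform $\psi/(1-\psi)$ of $R_\varepsilon(t):=e^{-\varepsilon t}R(t)$ is therefore bounded by $C|\omega|^{-\alpha}$, uniformly in $\varepsilon$. By Plancherel's theorem,
\[
\int_\R|R_\varepsilon(s+h)-R_\varepsilon(s)|^2ds\le C\int_\R|e^{{\rm i}\omega h}-1|^2|\omega|^{-2\alpha}d\omega=Ch^{2H}.
\]
Fatou's lemma gives \eqref{eq:Rinc}.
\end{proof}

The next lemma shows that $X$ stays as close to $\chi$ as the noise $Z$ permits.

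\begin{lemma}\label{lem:chi}
Let $g$ be regular. Then $\chi$ is non-decreasing, and for all $t,y\ge0$,
\begin{equation}\label{eq:chi}
\I_R(t)g(\chi(t))\le\chi(t)\le y+\I_R(t)g(y).
\end{equation}
In particular $\chi(2t)\le C\chi(t)$. Moreover, $(X-\chi)^*(t)\le2Z^*(t)$.
\end{lemma}

\begin{proof}
The Picard iterates for $\chi$ started from zero are non-decreasing functions, and so is their limit. The lower bound then follows from $\chi=R*g(\chi)$. Since $f(x)\le y+g(y)+(x-y)^+$, we have $(\chi-y)^+\le\phi*((\chi-y)^++g(y))$, which gives the upper bound. Applying the upper bound at time $2t$ with $y=\chi(t)$, and then the lower bound, gives $\chi(2t)\le C\chi(t)$.

Let $\Delta:=X-Z-\chi=R*(g(X)-g(\chi))$, so that $\Delta=\phi*(\Delta+g(X)-g(\chi))$. By regularity, $g(X)-g(\chi)=-\vartheta\cdot(\Delta+Z)$ for a process $\vartheta$ with values in $[0,1]$. Thus $\Delta=\phi*((1-\vartheta)\Delta-\vartheta Z)$, and
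\[
\Delta^*(t)\le(1-\Phi(t))\max\{\Delta^*(t),Z^*(t)\}.
\]
Since $\Phi(t)>0$, this implies $\Delta^*(t)\le Z^*(t)$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $g$ be regular, $p\ge4/H$, $t\ge1$ and $\bar\chi(t):=\chi(t)+t^{2H}$. Then
\[
\|X^*(t)\|_p\le C\bar\chi(t)\qquad\text{and}\qquad\|Z^*(t)\|_p\le Ct^H\bar\chi(t)^{1/2}.
\]
Moreover, for integers $0\le i,j\le t$,
\begin{equation}\label{eq:Zinc}
\|Z(i)-Z(j)\|_p\le C|i-j|^H\bar\chi(t)^{1/2},\qquad\Big\|\sup_{s\le t}|Z(s)-Z(\lfloor s\rfloor)|\Big\|_p\le Ct^{H/2}\bar\chi(t)^{1/2}.
\end{equation}
The constants depend only on $\phi$, $p$ and an upper bound for $g(0)$.
\end{lemma}

\begin{proof}
Since $\chi(2t)\le C\chi(t)$, we may assume that $t$ is a large integer. Let $Q:=\|1+\Lambda^*(t)\|_p<\infty$. Proposition~\ref{A:kunita}, the bound \eqref{eq:Rinc} and the boundedness of $R$ give
\begin{equation}\label{eq:Q}
\|Z(s)-Z(r)\|_p\le C(1\vee|s-r|)^HQ^{1/2},\qquad r,s\le t.
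\end{equation}
Dyadic chaining over the integers yields
\[
\Big\|\max_{j\le t}|Z(j)|\Big\|_p\le C\sum_{1\le2^i\le t}(t2^{-i})^{1/p}2^{iH}Q^{1/2}\le Ct^HQ^{1/2}.
\]

To control non-integer times, let $s_i:=i/t$ and $N_i:=N([s_i,s_{i+1}])$ for $0\le i<t^2$. As $\phi$ is non-increasing,
\[
X(s_{i+1})-\phi(0)N_i\le X(s)\le X(s_i)+\phi(0)N_i,\qquad s\in[s_i,s_{i+1}].
\]
Almost surely $N_i\le|\tN(s_{i+1})-\tN(s_i)|+\Lambda^*(t)/t$, and the martingale increment has $L^p$-norm at most $CQ^{1/2}$. The function $X-Z$ is the convolution of $\phi$ with $g(X)+R*g(X)$, which is bounded by $Ct$ on $[0,t]$. As $\phi$ has bounded variation, $X-Z$ is $Ct$-Lipschitz, so it varies by at most $C$ on $[s_i,s_{i+1}]$. Using \eqref{eq:Q} at the grid points and a union bound, we obtain
\[
\Big\|\sup_{s\le t}|Z(s)-Z(\lfloor s\rfloor)|\Big\|_p\le Ct^{2/p}Q^{1/2}+CQ/t.
\]
Lemma~\ref{lem:chi} now gives $Q\le C+\chi(t)+Ct^HQ^{1/2}+CQ/t$. For large $t$ this implies $Q\le C\bar\chi(t)$. Finally $\bar\chi(t)\le Ct$ by \eqref{eq:chi} with $y=0$, so $Q/t\le C$, and all claims follow.
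\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Since $g$ is positive and non-increasing, \eqref{eq:chi} shows that $\chi(n)\to\infty$ and
\[
\chi(n)^{1+\gamma}\ge cn^\alpha\chi(n)^\gamma g(\chi(n)).
\]
As $\alpha/(1+\gamma)=2H$ and $\nu=\infty$, we get $\chi(n)/n^{2H}\to\infty$. By Lemmas~\ref{lem:chi} and \ref{lem:mom},
\[
\|(\Lambda-\chi)^*(nT)\|_2\le g(0)+Cn^H\chi(n)^{1/2}=o(\chi(n)).
\]
For the second claim, use in addition that $\|\tN^*(nT)\|_2\le C(n\chi(n))^{1/2}$ and $\I_\chi(n)\ge\frac n2\chi(n/2)\ge cn\chi(n)$.
\end{proof}

When $\nu<\infty$, the same estimates bound the amount of immigration.

\begin{corollary}\label{cor:L}
Let $g\in\G_\kappa$ and $p\ge1$. If $G=0$, then $\bar\chi(t)+\|X^*(t)\|_p\le Ct^{2H}$ for $t\ge1$. For every input $G$, every finite stopping time $r$ and every $h>0$,
\begin{align}
\E\big[(L(r+h)-L(r))^p\,\big|\,\F_r\big]&\le Ch^{\alpha p},\label{eq:Lup}\\
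\E\Big[\int_r^{r+h}R(s-r)g(X(s))ds\,\Big|\,\F_r\Big]&\le Ch^{2H}.\label{eq:RL}
\end{align}
The constants depend only on $\phi$, $\kappa$ and $p$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:chi} with $y=t^{2H}$ and Lemma~\ref{lem:mom}. Since $g$ is non-increasing, restart and comparison reduce \eqref{eq:Lup} to the case $r=0$ and $G=0$. For $h\le1$ we have $L(h)\le g(0)h$. For $h\ge1$, equation \eqref{eq:rep} gives $ch^{\alpha-1}L(h)\le X(h)-Z(h)$, and the right side has $L^p$-norm at most $Ch^{2H}$. Finally, a dyadic decomposition of $[r,r+h]$ bounds the left side of \eqref{eq:RL} by $C\sum_{i\ge0}(2^{-i}h)^{\alpha-1}(2^{-i}h)^\alpha\le Ch^{2H}$.
\end{proof}

\section{Laplace functionals and times of low intensity}\label{sec:lap}

For $\lambda>0$, let $(u,v)=(u_\lambda,v_\lambda)$ be the non-negative solution of
\begin{equation}\label{eq:ric}
v=\lambda\phi+\phi*u,\qquad u=1-e^{-v}.
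\end{equation}
Monotone Picard iteration shows that it exists and is non-decreasing in $\lambda$. It is unique by Gronwall's inequality.

\begin{lemma}\label{lem:u}
There are constants $C_1,c>0$, depending only on $\phi$, such that for all $\rho\ge1$:
\begin{enumerate}
\item[(1)] if $\lambda=\rho^{1-\alpha}$, then $\lambda+\I_u(\rho)\le C_1\rho^{1-\alpha}$;
\item[(2)] if $\lambda=\rho^{-2H}$, then $u(s)\ge c(\rho+s)^{-\alpha}$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J:=\lambda+\I_u$. We have $v=-\log(1-u)\ge u+u^2/2$ and $\I_{\phi*u}=\I_u-\Phi*u$. Integrating \eqref{eq:ric} over $[t,T]$ and letting $T\to\infty$ therefore gives
\[
\frac12\int_t^\infty u(s)^2ds\le\lambda\Phi(t)+\Phi*u(t).
\]
Averaging over $t\in[0,r]$ yields $\int_r^\infty u^2\le Cr^{-\alpha}J(r)$ for every $r>0$. By the Cauchy--Schwarz inequality, $J(2r)-J(r)\le Cr^{(1-\alpha)/2}J(r)^{1/2}$, and hence
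\[
J(2r)^{1/2}-J(r)^{1/2}\le Cr^{(1-\alpha)/2}.
\]
Summing over $r=2^{-i}\rho$, $i\ge1$, gives $J(\rho)^{1/2}\le\lambda^{1/2}+C\rho^{(1-\alpha)/2}$.

(2) For any $\lambda$ we have $v=\lambda R-R*(v-u)$ and $0\le v-u\le v^2/2$. Thus $v\le\lambda R$, and Proposition~\ref{prop:R} gives
\[
v(s)\ge\lambda R(s)-\tfrac12\lambda^2(R*R^2)(s)\ge\lambda R(s)\big(1-C\lambda(1+s)^{2H}\big).
\]
For fixed $s$, apply this with $\lambda_0:=\varepsilon(\rho+s)^{-2H}\le\rho^{-2H}$, where $\varepsilon$ is a small constant. We get $v_{\lambda_0}(s)\ge\lambda_0R(s)/2\ge c(\rho+s)^{-\alpha}$. The claim follows by monotonicity in $\lambda$.
\end{proof}

The first consequence is a converse to \eqref{eq:Lup}. It holds however fast $g$ decays.

\begin{lemma}\label{lem:low}
For every $a>0$ there are $b,c_1>0$, depending only on $a$ and $\phi$, with the following property. If $g$ is regular, $\rho\ge1$, $g(0)\ge b\rho^{\alpha-1}$ and $\I_G(\rho)\le a\rho^\alpha$, then the process with input $G$ satisfies
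\[
\E[L(\rho)]\ge c_1\rho^\alpha.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\rho^{1-\alpha}$. Fix $t$ and define, for $r\le t$,
\[
\Theta(r):=\lambda G(t)+u*G(t)+\int_{(0,r]}v(t-s)N(ds)-\int_0^ru(t-s)X(s)ds.
\]
By Fubini's theorem, the last integral is at most $u*G(t)+\int_{(0,r]}\phi*u(t-s)N(ds)$, with equality for $r=t$. Hence $\Theta\ge0$ and $\Theta(t)=\lambda X(t)$ a.s. Since
\[
de^{-\Theta(r)}=e^{-\Theta(r-)}u(t-r)\big(X(r)dr-N(dr)\big)
\]
and $\Lambda-X=g(X)$, we obtain
\[
\E\big[e^{-\lambda X(t)}\big]\ge e^{-\lambda G(t)-u*G(t)}-u*\E[g(X)](t).
\]
Average over $t\in[0,\rho]$. Jensen's inequality and Lemma~\ref{lem:u}(1) give
\begin{equation}\label{eq:cover}
\frac1\rho\int_0^\rho\E\big[e^{-\lambda X(t)}\big]dt\ge e^{-C_1a}-C_1\rho^{-\alpha}\E[L(\rho)].
\end{equation}
Let $b_0:=C_1a+1$ and $b:=2b_0$. For $x\le b_0/\lambda$ we have $g(x)\ge g(0)-x\ge1/\lambda$. Thus $e^{-\lambda x}\le e^{-b_0}+\lambda g(x)$ for all $x\ge0$, and the left side of \eqref{eq:cover} is at most $e^{-C_1a-1}+\rho^{-\alpha}\E[L(\rho)]$. The claim follows.
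\end{proof}

The second consequence is that, at a time of low intensity, the hypothesis of Lemma~\ref{lem:low} on the input holds on most scales. We measure this by
\[
S(G,\rho):=\sum_{i\ge0}\frac{\I_G(2^i\rho)}{(2^i\rho)^\alpha}.
\]

\begin{lemma}\label{lem:hardy}
There are $C,c>0$, depending only on $\phi$, such that for every excess $g$, all $r,\rho,z>0$ and all $\rho_1\ge1$, the process without input satisfies
\[
\Pb\Big(X(r)\le\rho_1^{2H},\ \ X^*(r)\le\rho^\alpha\rho_1^{\alpha-1},\ \ S(G_r,\rho)>z\Big)\le Ce^{-cz}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\rho_1^{-2H}$. The stochastic exponential of $-\frac12\int_0^\cdot u(r-s)\tN(ds)$ is a non-negative local martingale on $[0,r]$. Therefore
\[
\E\Big[\exp\Big\{\int_{(0,r)}\log\big(1-\tfrac12u(r-s)\big)N(ds)+\tfrac12\,u*\Lambda(r)\Big\}\Big]\le1.
\]
Since $\Lambda\ge X$, equation \eqref{eq:ric} gives
\[
u*\Lambda(r)\ge\int_{(0,r)}\phi*u(r-s)N(ds)=-\int_{(0,r)}\log\big(1-u(r-s)\big)N(ds)-\lambda X(r).
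\]
Comparing power series shows that $\log(1-u/2)-\frac12\log(1-u)\ge u^2/8$. With Lemma~\ref{lem:u}(2) we arrive at
\begin{equation}\label{eq:hardy}
\E\big[e^{c\,\Xi-\lambda X(r)/2}\big]\le1,\qquad\text{where}\quad\Xi:=\int_{(0,r)}(\rho_1+r-s)^{-2\alpha}N(ds).
\end{equation}

It remains to bound $S(G_r,\rho)$ in terms of $\Xi$. An event of age $a=r-s$ contributes $\Phi(a)-\Phi(a+h)$ to $\I_{G_r}(h)$. If $a>\rho_1$, this is at most $Ca^{-\alpha}\min(1,h/a)$, so the event contributes at most $Ca^{-2\alpha}$ to $S(G_r,\rho)$. The number of events with age in $(j,j+1]$ is at most $X^*(r)/\phi(1)$. Hence the events of age at most $\rho_1$ together contribute at most $CX^*(r)\rho_1^{1-\alpha}$ to each $\I_{G_r}(h)$. Altogether,
\[
S(G_r,\rho)\le C\,\Xi+CX^*(r)\rho_1^{1-\alpha}\rho^{-\alpha}.
\]
On the event in the statement we thus have $\Xi>z/C-1$ and $\lambda X(r)\le1$. Now apply Markov's inequality to \eqref{eq:hardy}.
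\end{proof}

\section{Loss of memory and comparison of links}\label{sec:forget}

In this section $g\in\G_\kappa$ is \emph{convex}. Constants may depend on $\phi$ and $\kappa$, but not otherwise on $g$. Our goal is the following estimate.

\begin{proposition}\label{prop:comp}
Let $2\le T\le n$ and $g'\in\G_\kappa$. Assume that
\[
g(0)\ge\kappa^{-1}(n/T)^{\alpha-1}\qquad\text{and}\qquad0\le g'(x)-g(x)\le\kappa\,Tn^{\alpha-1}\one_{\{x\le(n/T)^{2H}\}},\quad x\ge0.
\]
Then the processes $N\le N'$ with excesses $g$ and $g'$ satisfy
\[
\E[N'(n)-N(n)]\le\frac{Cn^{2\alpha}}{\log T}.
\]
\end{proposition}

\subsection{The effect of one additional event}

With $N^G$ denoting the process with excess $g$ and input $G$, let
\[
\Psi(G,t):=1+\E[N^{G+\phi}(t)]-\E[N^G(t)].
\]
This is the expected number of extra events caused by adding an event at time zero.

\begin{lemma}\label{lem:duhamel}
For any excess $g'\ge g$,
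\[
\E[N'(n)-N(n)]=\E\Big[\int_0^n(g'-g)(X'(r))\,\Psi(G'_r,n-r)\,dr\Big].
\]
\end{lemma}

\begin{proof}
Let $r_0=0$, and let $r_1<r_2<\dots$ be the times of the atoms of $\Pi$ in the set $\{(r,z):f(X'(r))<z\le f'(X'(r))\}$. They have the bounded intensity $(g'-g)(X'(r))$. Let $N^j$ agree with $N'$ on $[0,r_j]$ and use the link $f$ afterwards. Then $N^0=N$ and $N^j(n)\uparrow N'(n)$. The processes $N^{j-1}$ and $N^j$ both agree with $N'$ before $r_j$, and only the second has an event at $r_j$. By the restart property,
\[
\E[N^j(n)-N^{j-1}(n)\,|\,\F_{r_j}]=\Psi(G'_{r_j},n-r_j)\qquad\text{on }\{r_j\le n\}.
\]
Sum over $j$ and apply the compensation formula, noting that $r\mapsto G'_r$ is predictable.
\end{proof}

To estimate $\Psi$, we generate the extra events from a separate source of randomness. Let $N=N^G$ be driven by $\Pi$, let $\Pi'$ be an independent copy of $\Pi$, and let $(\F_t)$ be their joint filtration. Define a point process $D$ with one event at time zero and, for $t>0$,
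\[
D(dt)=\Pi'\big(dt\times(0,Y(t)-k(t)]\big),\qquad Y(t):=\int_{[0,t)}\phi(t-s)D(ds),\qquad k:=g(X)-g(X+Y).
\]
Here $0\le k\le Y$, and $k$ is the rate of immigration that the extra events suppress. Since $Y-k=f(X+Y)-f(X)$, the restriction of $N+D$ to $(0,\infty)$ has intensity $f(X+Y)$. It therefore has the law of $N^{G+\phi}$, and $\Psi(G,t)=\E[D([0,t])]$.

The conditional expected number of children that $D$ has yet to produce, ignoring suppression, is
\begin{equation}\label{eq:W}
W(t):=\int_{[0,t]}\Phi(t-s)D(ds)=D([0,t])-\I_Y(t)=1+\widetilde D(t)-\I_k(t),
\end{equation}
where $\widetilde D(t):=D((0,t])-\I_{Y-k}(t)$ is a martingale, also conditionally on $\Pi$. Hence $\E[W(t)\,|\,\Pi]\le1$, and
\[
w(t):=\E[W(t)]=1-\E[\I_k(t)]
\]
is non-increasing with values in $[0,1]$. Taking expectations in \eqref{eq:W} gives $\Psi(G,\cdot)=w+\phi*\Psi(G,\cdot)$, that is,
\begin{equation}\label{eq:Psi}
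\Psi(G,t)=w(t)+R*w(t)\le1+\I_R(t).
\end{equation}
For a linear process one would have $w\equiv1$. We now show that here $w$ decays.

\subsection{Decay over many scales}

\begin{lemma}\label{lem:step}
For every $a>0$ there are $\varepsilon,c\in(0,1)$ and $b,C>0$ with the following property. If $2\le\tau\le\varepsilon\rho$, $g(0)\ge b\rho^{\alpha-1}$ and $\I_G(2\rho)\le a\rho^\alpha$, then
\[
w(2\rho)\le(1-c)\,w(\tau)+C\,\frac{\tau^\alpha+\I_G(\tau)}{\rho^\alpha}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: a good event at time $\tau$.} Write $W:=W(\tau)$ and
\[
W_N:=\int_{(0,\tau]}\Phi(\tau-s)N(ds)=\tN(\tau)+L(\tau)+\I_G(\tau),\qquad\mathcal E:=\{W\le\rho^\alpha,\ W_N\le\rho^\alpha\}.
\]
Since $\E[W\,|\,\Pi]\le1$, we have $\E[WW_N]\le\E[W_N]\le C\tau^\alpha+\I_G(\tau)$ by \eqref{eq:Lup}. Since $0\le W\le1+\widetilde D(\tau)$, we have $\E[W^2]\le\Psi(G,\tau)\le C\tau^\alpha$. Consequently,
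\begin{equation}\label{eq:bad}
\E[W;\mathcal E^c]\le C\rho^{-\alpha}\big(\tau^\alpha+\I_G(\tau)\big).
\end{equation}
We shall prove that
\begin{equation}\label{eq:kill}
\E\Big[\int_\tau^{\tau+\rho}k(t)dt\,\Big|\,\F_\tau\Big]\ge cW\qquad\text{on }\mathcal E.
\end{equation}
This gives $w(\tau)-w(2\rho)\ge c\,\E[W;\mathcal E]$, and the lemma then follows from \eqref{eq:bad}.

For the rest of the proof we condition on $\F_\tau$, assume that $\mathcal E$ holds, and move the time origin to $\tau$. Then $N$ has the input $G_\tau$, with $\I_{G_\tau}(\rho)\le(a+1)\rho^\alpha$. The process $D$ has the input
\[
F(t):=\int_{[0,\tau]}\phi(\tau+t-s)D(ds),
\]
which is non-increasing with total integral $W$. For $0\le s\le\tau$ we have $\Phi(s)-\Phi(s+\tau)\ge c\Phi(s)$, and so $\I_F(\tau)\ge cW$.

\smallskip
{\bf Step 2: there is immigration to suppress.} Take $b$ and $c_1$ from Lemma~\ref{lem:low}, applied with $a+1$. By \eqref{eq:Lup} we can fix $\varepsilon$ so that $\E[L(\varepsilon\rho)]\le c_1\rho^\alpha/4$. Let $y:=b_1\rho^{2H}$, where $b_1$ is a constant with $\kappa b_1^{-\gamma}\le c_1/4$. Then $\rho\,g(y)\le c_1\rho^\alpha/4$, and the process $\zeta:=(g(X)-g(y))^+$ satisfies
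\begin{equation}\label{eq:zeta}
\E\Big[\int_{\varepsilon\rho}^\rho\zeta(t)dt\Big]\ge\frac{c_1}2\rho^\alpha.
\end{equation}
The function $x\mapsto g(X)-g(X+x)$ is concave and non-decreasing, and it vanishes at zero. Its value at $y$ is at least $\zeta$. Therefore
\begin{equation}\label{eq:conv}
y\,k\ge\zeta\cdot(Y\wedge y)\ge\zeta\cdot(Y-Y^2/y).
\end{equation}

\smallskip
{\bf Step 3: two moments of $Y$.} Let $\bar Y$ be the intensity of the linear process with excess zero and input $F$, driven by $\Pi'$. It is independent of $\Pi$, and $Y\le\bar Y$. Its mean is $\bar y:=F+R*F$, and its variance is $R^2*\bar y$. For $t\in[\varepsilon\rho,\rho]$ we have
\[
\bar y(t)\ge c\rho^{\alpha-1}\I_F(\tau)\ge c_2W\rho^{\alpha-1}.
\]
Since $F(t)\le W/t$, splitting the convolution at $t/2$ gives $\bar y(t)\le CWt^{\alpha-1}$ for $t\ge1$. Also $\I_{\bar y}(t)\le CWt^\alpha$ for $t\ge1$. Splitting $R^2*\bar y$ in the same way and using $W\le\rho^\alpha$, we obtain
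\[
\E[\bar Y(t)^2]\le C_2W\rho^{3\alpha-2},\qquad t\in[\varepsilon\rho,\rho].
\]
The constants $c_2,C_2$ do not depend on $b_1$, and we require $b_1\ge2C_2/c_2$. Solving the equation $\E[Y|\Pi]=F+\phi*\E[Y-k|\Pi]$ gives $\E[Y|\Pi]=\bar y-R*\E[k|\Pi]$. Hence, for $t\in[\varepsilon\rho,\rho]$,
\begin{equation}\label{eq:Y}
\E\big[Y(t)-Y(t)^2/y\,\big|\,\Pi\big]\ge\frac{c_2}2W\rho^{\alpha-1}-\E[R*k(t)\,|\,\Pi].
\end{equation}

\smallskip
{\bf Step 4: conclusion.} The process $\zeta$ is a function of $\Pi$, and $0\le\zeta\le g(X)$. Combining \eqref{eq:zeta}--\eqref{eq:Y} gives
\[
y\,\E[\I_k(\rho)]\ge\frac{c_1c_2}4W\rho^{2H}-\E\Big[\int_0^\rho k(s)\int_s^\rho R(t-s)g(X(t))\,dt\,ds\Big].
\]
Conditioning the inner integral on the past at time $s$ and using \eqref{eq:RL}, we bound the last expectation by $C\rho^{2H}\E[\I_k(\rho)]$. Thus $(b_1+C)\E[\I_k(\rho)]\ge c_1c_2W/4$, which is \eqref{eq:kill}.
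\end{proof}

\begin{lemma}\label{lem:forget}
For every $a>0$ there is $C>0$ with the following property. If $\rho_0\ge1$, $m\ge1$ is an integer, $g(0)\ge\kappa^{-1}\rho_0^{\alpha-1}$ and $S(G,\rho_0)\le am$, then $w(2^m\rho_0)\le C/m$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Let $w_i:=w(2^i\rho_0)$ and $q:=1+\lceil4\log_2m\rceil$. Call $i\in\{1,\dots,m\}$ good if $\I_G(2^i\rho_0)\le2a(2^i\rho_0)^\alpha$. At least $m/2$ indices are good.

For a good index $i>q$, put $\rho:=2^{i-1}\rho_0$ and $\tau:=2^{i-q}\rho_0\ge2$. Then
\[
\I_G(2\rho)\le4a\rho^\alpha,\qquad\I_G(\tau)\le am\tau^\alpha,\qquad(\tau/\rho)^\alpha\le m^{-2},\qquad g(0)\rho^{1-\alpha}\ge\kappa^{-1}2^{q(1-\alpha)}.
\]
For large $m$, Lemma~\ref{lem:step} applies with $4a$ and gives $w_i\le(1-c)w_{i-q}+C/m$. We can select at least $m/(2q)-1$ good indices above $q$ whose mutual distances are at least $q$. Since $w$ is non-increasing, iterating along them gives $w_m\le(1-c)^{m/(2q)-1}+C/m\le C/m$.
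\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Corollary~\ref{cor:L} we have $\E[N'(n)]\le Cn^{2\alpha}$, so we may assume that $T$ is large. Let
\[
\eta:=\frac{1-\alpha}3,\qquad\rho_1:=\frac nT,\qquad\rho_0:=nT^{-2\eta}\ge\rho_1,\qquad m:=\lfloor\eta\log_2T\rfloor.
\]
Then $\rho_0^\alpha\rho_1^{\alpha-1}\ge T^\eta n^{2H}$. By Corollary~\ref{cor:L} with $p=2/\eta$, the process $X'$ exceeds this level on $[0,n]$ with probability at most $CT^{-2}$. Lemma~\ref{lem:hardy} therefore provides a constant $a$ such that
\begin{equation}\label{eq:rare}
\Pb\big(X'(r)\le\rho_1^{2H},\ S(G'_r,\rho_0)>am\big)\le CT^{-2},\qquad r\le n.
\end{equation}

We split the integral in Lemma~\ref{lem:duhamel} according to the value of $S(G'_r,\rho_0)$. By \eqref{eq:Psi} and \eqref{eq:rare}, the times at which it exceeds $am$ contribute at most
\[
n\cdot\kappa Tn^{\alpha-1}\cdot CT^{-2}\cdot Cn^\alpha\le Cn^{2\alpha}/T.
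\]
At all other times, Lemma~\ref{lem:forget} applies to the input $G'_r$ and shows that $w\le C/m$ on $[nT^{-\eta},\infty)$. Then \eqref{eq:Psi} gives
\[
\Psi(G'_r,n-r)\le1+C(nT^{-\eta})^\alpha+Cn^\alpha/m\le Cn^\alpha/\log T.
\]
Since $\E[\int_0^n(g'-g)(X'(r))dr]\le\E[L'(n)]\le Cn^\alpha$, these times contribute at most $Cn^{2\alpha}/\log T$.
\end{proof}

\section{The rough scaling limit}\label{sec:limit}

We introduce the rescaled processes
\[
V_n(t):=\frac{X(nt)}{n^{2H}},\qquad M_n(t):=\frac{\tN(nt)}{n^\alpha},\qquad A_n(t):=\frac{L(nt)}{n^\alpha}=\int_0^tn^{1-\alpha}g\big(n^{2H}V_n(s)\big)ds.
\]
Since $g$ is bounded and $n^{-2\alpha}N(n\,\cdot)=\I_{V_n}+n^{-\alpha}(A_n+M_n)$, the convergence in Theorem~\ref{thm:main} amounts to that of $(V_n,M_n)$.

\subsection{Tightness and the penalized equation}

In the next lemma the excess may depend on $n$.

\begin{lemma}\label{lem:tight}
For any excesses $g_n\in\G_\kappa$, the processes $(V_n,A_n,M_n)$ are $C$-tight as $n\to\infty$, and their suprema over compact intervals are bounded in every $L^p(\Pb)$. For every limit point $(V,A,M)$, the process $M$ is a martingale with $\langle M\rangle=\I_V$, and
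\begin{equation}\label{eq:lp}
V=K*dA+K*dM,\qquad\bar K*V=A+M.
\end{equation}
Moreover, $A$ and $V$ are locally H\"older continuous of every order below $\alpha$ and $H$, respectively.
\end{lemma}

\begin{proof}
The moment bounds follow from Corollary~\ref{cor:L} and Proposition~\ref{A:kunita}. The martingale $M_n$ has jumps of size $n^{-\alpha}$, and its bracket $\I_{V_n}+n^{-\alpha}A_n$ is $C$-tight. Hence $M_n$ is $C$-tight by \cite[Theorem~VI.4.13]{JS}. By \eqref{eq:Lup} and Kolmogorov's criterion, the local $\theta$-H\"older norms of $A_n$ are tight for every $\theta<\alpha$. Since $\alpha>1-\alpha$, Proposition~\ref{A:HL}(2) shows that $K*dA_n$ is $C$-tight.

Given $\varepsilon>0$, there is $t_\varepsilon$ with $|R-K|\le\varepsilon K+CK\one_{[0,t_\varepsilon]}$. Thus
\[
\big|n^{-2H}R*g_n(X)(nt)-K*dA_n(t)\big|\le\varepsilon\,K*dA_n(t)+C_\varepsilon n^{-2H}.
\]
So the first term in \eqref{eq:rep} is $C$-tight after rescaling. For the second term we use \eqref{eq:Zinc} with $\bar\chi(t)\le Ct^{2H}$. The first bound there and Kolmogorov's criterion give tightness of the linear interpolation of $n^{-2H}Z(n\,\cdot)$ between the points $j/n$. The second bound shows that the interpolation error is $O(n^{-H/2})$ in $L^p$. Hence $V_n$ is $C$-tight.

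By uniform integrability, $M$ and $M^2-\I_V$ are martingales in the filtration generated by $(V,A,M)$. Integrating \eqref{eq:rep} gives
\[
\I_{V_n}(t)=\int_0^tn^{1-\alpha}R(ns)\,(A_n+M_n)(t-s)\,ds.
\]
Here $n^{1-\alpha}R(ns)$ tends to $K(s)$ and is at most $CK(s)$. Therefore $\I_V=K*(A+M)$. Convolving with $\bar K$ and differentiating gives the second identity in \eqref{eq:lp}. The stochastic Fubini theorem gives the first one for almost every $t$. The process $K*dA$ is H\"older continuous of every order below $2H$ by Proposition~\ref{A:HL}(2). The process $K*dM$ has a version that is H\"older continuous of every order below $H$, by the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion. So the identity holds for all $t$, and the proof is complete.
\end{proof}

Let $g$ be convex and regular, with $g(0)>0$ and $x^\gamma g(x)\to\nu<\infty$. For $\rho\ge1$, the function $g^{[\rho]}$ from \eqref{eq:pen} is convex and regular. It is bounded by $\max\{g(x),x^{-\gamma}\}$, so it belongs to $\G_\kappa$ for some $\kappa$ independent of $\rho$. By convexity, the slope of $g$ at $y$ is at most $2g(y/2)/y$ in absolute value. Hence
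\begin{equation}\label{eq:grho}
g^{[\rho]}=g\ \text{ on }[\rho^{2H},\infty)\qquad\text{and}\qquad\rho^{\alpha-1}\le g^{[\rho]}(0)\le C\rho^{\alpha-1}.
\end{equation}

\begin{lemma}\label{lem:pen}
For every $\delta>0$, equation \eqref{eq:Vdelta} has a continuous non-negative weak solution. With $M^\delta:=\int_0^\cdot\sqrt{V^\delta}dB$, the law of $(V^\delta,M^\delta)$ is unique. For $g$ as above, the rescaled processes $(V_n^\delta,M_n^\delta)$ with excess $g^{[\delta n]}$ converge weakly to $(V^\delta,M^\delta)$.
\end{lemma}

\begin{proof}
The convex functions $h_n(x):=n^{1-\alpha}g(n^{2H}x)$ converge to $\nu x^{-\gamma}$ on $(0,\infty)$, and so their slopes converge as well. It follows that
\[
n^{1-\alpha}g^{[\delta n]}(n^{2H}x)=h_n^{[\delta]}(x)\to b_\delta(x)
\]
locally uniformly on $\R_+$. Every limit point in Lemma~\ref{lem:tight} thus has $A=\I_{b_\delta(V)}$ and solves \eqref{eq:Vdelta} on an extension of the probability space. It remains to prove uniqueness.

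Let $V$ be a solution on $[0,T]$. Set $\beta(x):=(b_\delta(x)-b_\delta(0))/x$ and $\beta(0):=0$. Both $\beta(x)$ and $\sqrt x\beta(x)$ are bounded. By Girsanov's theorem, $\hat B:=B+\I_{\sqrt V\beta(V)}$ is a Brownian motion under an equivalent measure $\mathbf Q$. Under $\mathbf Q$, the process $V$ solves \eqref{eq:Vdelta} with the constant drift $b_\delta(0)$, so its law is determined by Proposition~\ref{A:ALP}. Moreover,
\[
\frac{d\Pb}{d\mathbf Q}=\exp\Big\{\int_0^T\beta(V)d\hat M-\frac12\int_0^T\beta(V)^2V\,ds\Big\},\qquad\hat M(t):=\int_0^t\sqrt V\,d\hat B=\bar K*V(t)-b_\delta(0)t.
\]
This density is a functional of $V$, so the law of $V$ under $\Pb$ is determined too. Finally, $M^\delta=\bar K*V-\I_{b_\delta(V)}$ is a functional of $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

{\bf Step 1: removing the penalization.} Assume first that $g$ is convex and regular. Let $N^{[\rho]}$ be the process with excess $g^{[\rho]}$, driven by the same $\Pi$ as $N$. We claim that, for $2\le T\le n$,
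\begin{equation}\label{eq:key}
\E\big[|N-N^{[n/T]}|([0,n])\big]\le\frac{Cn^{2\alpha}}{\log T},
\end{equation}
where $|\cdot|$ denotes the total variation measure.

Let $T_j:=T^{2^j}$ and $\rho_j:=n/T_j$, and let $J$ be the last index with $\rho_J\ge1$. Put $g_j:=g^{[\rho_j]}$ for $j\le J$ and $g_{J+1}:=g$. Fix $j\le J$. By \eqref{eq:grho}, the convex functions $g_j$ and $g_{j+1}$ agree on $[\rho_j^{2H},\infty)$. Both are at least $c\rho_j^{\alpha-1}$ at the origin, and both are bounded by
\[
C\rho_{j+1}^{\alpha-1}=CT_j^{2(1-\alpha)}n^{\alpha-1}\le CT_jn^{\alpha-1}.
\]
For $j=J$ these bounds use $g(0)>0$ and $\rho_{J+1}<1\le\rho_J$. After enlarging $\kappa$, Proposition~\ref{prop:comp} applies with parameter $T_j$ to both pairs $(g_j,g_j\vee g_{j+1})$ and $(g_{j+1},g_j\vee g_{j+1})$. The processes with excesses $g_j$ and $g_{j+1}$ therefore differ on $[0,n]$ by at most $Cn^{2\alpha}/(2^j\log T)$ events in expectation. Summing over $j$ proves \eqref{eq:key}.

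\medskip
\noindent{\bf Step 2: convex regular links.} Fix $t_0\ge1$ and $\delta\le1/2$, and let $n\ge1/\delta$. Apply \eqref{eq:key} with $(nt_0,t_0/\delta)$ in place of $(n,T)$. The measure $|N-N^{[\delta n]}|$ has intensity $|\Lambda-\Lambda^{[\delta n]}|$, whose integral is also the bracket of $\tN-\tN^{[\delta n]}$. With Doob's inequality we get
\[
\limsup_{n\to\infty}\E\Big[(\I_{V_n}-\I_{V_n^\delta})^*(t_0)+(M_n-M_n^\delta)^*(t_0)^2\Big]\le\frac{Ct_0^{2\alpha}}{\log(1/\delta)}.
\]
Let $(V,M)$ be any limit point of $(V_n,M_n)$. By this bound and Lemma~\ref{lem:pen}, the law of $(\I_V,M)$ is the limit of the laws of $(\I_{V^\delta},M^\delta)$ as $\delta\to0$. It is therefore the same for all limit points, and it depends only on $\alpha$ and $\nu$. The continuous process $V$ is determined by $\I_V$, so Lemma~\ref{lem:tight} gives the convergence of $(V_n,A_n,M_n)$, with $A=\bar K*V-M$.

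Given $\delta_j\to0$, choose $n_j\ge1/\delta_j$ so large that the laws of $V_{n_j}^{\delta_j}$ and $V^{\delta_j}$ are within Prokhorov distance $1/j$. Lemma~\ref{lem:tight} then shows that the sequence $V^{\delta_j}$ is tight. Hence $V^\delta\to V$ weakly.

\medskip
\noindent{\bf Step 3: general links.} Let $g$ be as in the theorem. We construct convex regular functions $g_-\le g\le g_+$ with $g_-(0)>0$ and $x^\gamma g_\pm(x)\to\nu$. For a convex function $h\ge0$ that vanishes at infinity, set
\[
\mathcal Lh(x):=\inf_{y>x}\{h(y)+y-x\}.
\]
This replaces the part of $h$ with slope below $-1$ by a line of slope $-1$. So $\mathcal Lh$ is convex and regular, $\mathcal Lh\le h$, and equality holds on some interval $[x_0,\infty)$ with $x_0\ge1$.

Let $h_-$ be the greatest convex minorant of $g$, and let $g_-:=\mathcal Lh_-$. For small $\varepsilon$ we have $h_-(x)\ge(\varepsilon-x)^+$, so $g_-(0)>0$. If $0<\nu_0<\nu$, then $g(x)\ge\nu_0(x+a)^{-\gamma}$ on $\R_+$ for large $a$, because $g$ has no zeros. The same bound holds for $h_-$, and hence $x^\gamma g_-(x)\to\nu$.

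For the upper bound, let $\varepsilon_i:=\sup_{x\ge2^i}(g(x)-\nu x^{-\gamma})^+=o(2^{-i\gamma})$ and
\[
h_+(x):=\nu x^{-\gamma}+\sum_{i\ge0}2\varepsilon_i(1-2^{-i-2}x)^+.
\]
Then $h_+$ is convex, $h_+\ge g$ on $[1,\infty)$ and $x^\gamma h_+(x)\to\nu$. With $x_0$ as above for $h_+$, we take $g_+(x):=\max\{\mathcal Lh_+(x),(x_0+\sup g-x)^+\}$.

By comparison, $N^-\le N\le N^+$ and $V_n^-\le V_n\le V_n^+$. By Step 2 the processes $V_n^\pm$ have the same limit in law. Uniform integrability then gives
\[
\E\big[\I_{V_n^+}(t_0)-\I_{V_n^-}(t_0)\big]\to0\qquad\text{and}\qquad n^{-2\alpha}\E\big[N^+(nt_0)-N^-(nt_0)\big]\to0.
\]
The processes $V_n^+-V_n^-$ are non-negative and $C$-tight, so the first relation shows that they tend to zero locally uniformly in probability. By Doob's inequality, the second gives the same for $M_n-M_n^-$. Hence $(V_n,M_n)$ has the same limit as $(V_n^-,M_n^-)$. \qed

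\subsection{Proof of Theorem~\ref{thm:prop}}

We realize the limit with a convex regular $g$. Self-similarity follows from $V_n(at)=a^{2H}V_{an}(t)$. The moment bounds, the H\"older continuity and the first equation in \eqref{eq:limit} come from Lemma~\ref{lem:tight} and the martingale representation theorem. By Skorokhod's theorem we may assume that $(V_n,A_n)\to(V,A)$ locally uniformly a.s.\ along a sequence. On every compact interval where $V>0$, the density $n^{1-\alpha}g(n^{2H}V_n)$ of $A_n$ then converges uniformly to $\nu V^{-\gamma}$. This proves (2).

\medskip
\noindent{\bf Upper bound on the zero set.} By self-similarity it suffices to consider $[0,1]$. Fix $\eta\in(0,1)$. For $l\ge1$, let
\[
\varepsilon:=2^{-l},\qquad\varepsilon_1:=\varepsilon^{2/(1-\alpha)},\qquad\mathcal T:=\varepsilon_1^3\mathbb Z\cap(0,1].
\]
Given a function $h$, call an interval $(j\varepsilon,(j+1)\varepsilon]\subset(0,1]$ \emph{low} if it contains a point $r\in\mathcal T$ with $h(r)<\varepsilon_1^{2H}$. Let $\mathcal N_\varepsilon(h)$ be the number of low intervals.

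Take $h=V_n$ with $n$ large. Let $\sigma_j$ be $n$ times the first such point in the $j$-th interval, and $\sigma_j=\infty$ if there is none. This is a stopping time with finitely many values, so a.s.\ no event occurs at $\sigma_j$. Apply Lemma~\ref{lem:hardy} with $\rho_1=n\varepsilon_1$ and $\rho=n\varepsilon$ at each point of $n\mathcal T$. Here $\rho^\alpha\rho_1^{\alpha-1}\ge n^{2H}/\varepsilon$, and $X^*(n)$ exceeds this level with probability at most $C\varepsilon$. A union bound shows that, for a suitable constant $a$ and with probability at least $1-C\varepsilon$, every low interval satisfies
\begin{equation}\label{eq:tame}
S(G_{\sigma_j},n\varepsilon)\le al.
\end{equation}

If \eqref{eq:tame} holds, then one of the scales $\rho=2^in\varepsilon$ with $0\le i\le\eta l$ satisfies $\I_{G_{\sigma_j}}(\rho)\le(a/\eta)\rho^\alpha$. By Lemma~\ref{lem:low}, on this event and for large $n$,
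\[
\E\big[L(\sigma_j+n\varepsilon^{1-\eta})-L(\sigma_j)\,\big|\,\F_{\sigma_j}\big]\ge c_\eta(n\varepsilon)^\alpha.
\]
Each time belongs to at most $3\varepsilon^{-\eta}$ of these windows, and $\E[L(2n)]\le Cn^\alpha$. So the expected number of low intervals satisfying \eqref{eq:tame} is at most $C_\eta\varepsilon^{-\alpha-\eta}$. Consequently,
\[
\limsup_{n\to\infty}\Pb\big(\mathcal N_\varepsilon(V_n)>\varepsilon^{-\alpha-2\eta}\big)\le C_\eta\varepsilon^\eta.
\]
The functional $\mathcal N_\varepsilon$ is lower semicontinuous for the uniform topology, so the same bound holds for $V$. By the Borel--Cantelli lemma, a.s.\ $\mathcal N_\varepsilon(V)\le\varepsilon^{-\alpha-2\eta}$ for all large $l$.

Since $V$ is H\"older continuous of some order above $2H/3$, for large $l$ every interval that contains a zero of $V$ is low. As $\eta$ was arbitrary, the zero set has dimension at most $\alpha$. In particular it has Lebesgue measure zero. By self-similarity $\Pb(V(t)=0)$ does not depend on $t>0$, so it vanishes. This completes the proof of (1).

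\medskip
\noindent{\bf Lower bound on the zero set.} Let $\nu=0$ and $\sigma:=\inf\{t:A(t)>0\}$. By \eqref{eq:lp}, the martingale $M(\cdot\wedge\sigma)$ equals $\bar K*V(\cdot\wedge\sigma)\ge0$. As it starts at zero, it vanishes identically, and so $V=0$ on $[0,\sigma)$. Hence $\sigma=0$ a.s. The measure $dA$ is thus non-trivial on $[0,T]$, and by (2) it is carried by the zero set. Since $A$ is H\"older continuous of every order below $\alpha$, the mass distribution principle shows that this set has dimension at least $\alpha$. This proves (4).

\medskip
\noindent{\bf Roughness.} Almost surely, along a fixed subsequence of dyadic partitions, the quadratic variation of $A+M$ over every interval with rational endpoints equals the integral of $V$ over that interval, which is positive. Suppose that such a path $V$ were $\theta$-H\"older on some interval, with $H<\theta<\alpha$. By Proposition~\ref{A:HL}(1), $A+M=\bar K*V$ would be H\"older continuous of order $\theta+1-\alpha>1/2$ on a rational subinterval. Its quadratic variation there would vanish, a contradiction. This proves (3). \qed

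\appendix
\section{Results quoted from the literature}\label{app}

\begin{proposition}[{\cite[Theorem~3]{Eri}}]\label{A:renewal}
Let $U$ be the renewal measure of a non-arithmetic distribution on $\R_+$ whose tail is asymptotic to $t^{-\alpha}/\Gamma(1-\alpha)$, with $\alpha\in(1/2,1)$. If $z\ge0$ is directly Riemann integrable and $z(t)=O(1/t)$, then
\[
\frac1{K(t)}\int_{[0,t]}z(t-s)U(ds)\to\int_0^\infty z(s)ds\qquad\text{as }t\to\infty.
\]
\end{proposition}

\begin{proposition}[{Kunita's inequality, \cite[Theorem~4.4.23]{App}}]\label{A:kunita}
For $p\ge2$ and bounded measurable $h$,
\[
\E\Big[\sup_{r\le t}\Big|\int_0^rh\,d\tN\Big|^p\Big]\le C_p\,\E\Big[\Big(\int_0^th^2\Lambda\,ds\Big)^{p/2}\Big]+C_p\,\E\Big[\int_0^t|h|^p\Lambda\,ds\Big].
\]
\end{proposition}

\begin{proposition}[{Hardy--Littlewood, see \cite[Sections~3 and 13]{SKM}}]\label{A:HL}
Let $h$ be continuous on $[0,T]$.
\begin{enumerate}
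\item[(1)] If $h$ is $\theta$-H\"older on $[a,b]\subset[0,T]$ with $\theta<\alpha$, then $\bar K*h$ is $(\theta+1-\alpha)$-H\"older on compact subintervals of $(a,b]$.
\item[(2)] If $h(0)=0$ and $h$ is $\theta$-H\"older with $1-\alpha<\theta<1$, then $\frac d{dt}(K*h)$ is $(\theta+\alpha-1)$-H\"older, with norm at most a constant times the $\theta$-H\"older norm of $h$. For non-decreasing $h$ this derivative is $K*dh$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem~6.1]{ALP}}]\label{A:ALP}
For every constant $b\ge0$, the equation
\[
V(t)=\int_0^tK(t-s)\Big(b\,ds+\sqrt{V(s)}\,dB(s)\Big)
\]
has a continuous non-negative weak solution, which is unique in law.
\end{proposition}

\end{document}
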